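\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\pf}{\noindent {\bf Proof.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{A short proof of the Lu--Wang--Yu bound\\ for rainbow matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu, Wang, and Yu proved that if $n>2kt$ and $n$ is sufficiently large in terms
of $k$, then any $t$ families of $k$-subsets of $[n]$, each with more than
$\binom nk-\binom{n-t+1}k$ members, have pairwise disjoint representatives. We
give a short, self-contained proof of this theorem. It uses only shifting,
counting, and one greedy choice.
\end{abstract}

\section{Introduction}

Write $[a,b]$ for the set of integers from $a$ to $b$, and put $[n]=[1,n]$. The
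collection of $k$-subsets of a set $S$ is denoted by $\binom Sk$. We identify a
\emph{$k$-graph} on $[n]$ with its set of \emph{edges}
$F\subseteq\binom{[n]}k$, and call the other members of $\binom{[n]}k$ its
\emph{non-edges}.

The matching conjecture of Erd\H{o}s \cite{Erdos65} asserts that, for
$n\ge kt$, a $k$-graph on $[n]$ without $t$ pairwise disjoint edges has at most
$\max\{\binom nk-\binom{n-t+1}k,\binom{kt-1}k\}$ edges. Frankl \cite{Fr13}
established it for $n\ge(2t-1)k-(t-1)$, and Frankl and Kupavskii \cite{FK22}
widened this range for large $t$.

A \emph{rainbow matching} for $k$-graphs $F_1,\ldots,F_t$ consists of pairwise
disjoint edges $e_1\in F_1,\ldots,e_t\in F_t$. The rainbow form of the
conjecture is due to Aharoni and Howard \cite{AH} and to Huang, Loh, and
Sudakov \cite{HLS}.

\begin{conjecture}\label{conj}
Let $n\ge kt$. If each of $F_1,\ldots,F_t\subseteq\binom{[n]}k$ has more than
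\[
\max\left\{\binom nk-\binom{n-t+1}k,\ \binom{kt-1}k\right\}
\]
edges, then $F_1,\ldots,F_t$ have a rainbow matching.
\end{conjecture}

This was verified for $n>3k^2t$ in \cite{HLS}, and for $n\ge12kt\log(e^2t)$ by
Frankl and Kupavskii \cite{FK20}. Keevash, Lifshitz, Long, and Minzer
\cite{KLLM} obtained the range $n\ge Ckt$ with a large absolute constant $C$,
and Kupavskii \cite{Kup} the range $n>3ekt$, $t-1>10^7$. Our subject is the
main theorem of \cite{LWY}.

\begin{theorem}[Lu, Wang, and Yu]\label{main}
For every positive integer $k$ there is an $n_0$ with the following property.
Let $n,t$ be positive integers with $n\ge n_0$ and $n>2kt$. If
$F_1,\ldots,F_t\subseteq\binom{[n]}k$ satisfy
\[
|F_j|>\binom nk-\binom{n-t+1}k\qquad\text{for all } j\in[t],
\]
then $F_1,\ldots,F_t$ have a rainbow matching.
\end{theorem}

The bound cannot be lowered, as one sees by letting every $F_j$ consist of the
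$k$-sets that meet $[t-1]$.

The proof in \cite{LWY} treats near-extremal families separately. For the
others it combines absorption, containers, a stability theorem, fractional
matchings, two rounds of randomization, and the nibble. Very recently, Ling
\cite{Ling} proved the much stronger result that Conjecture~\ref{conj} holds
whenever $k+t$ is large. For fixed $k$, that proof rests on a sharp tail
inequality of Chi, Sun, and Wang \cite{CSW}, a convex separation argument, and
an analysis near the extremal configurations. The proof given here needs no
probability, duality, or stability, and it quotes no outside result.

In Section 2 we shift the families and reserve the vertex $j$ for $F_j$. It
then suffices to choose the other $k-1$ vertices of each edge, with overlaps
allowed, so that no initial segment of $[t+1,n]$ is overloaded. In Section 3 we
write down suitable edges for the last $o(n)$ families. In Section 4 we show
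that each family either contains one particular widely spaced edge or has large
links. In Section 5 we round the large links to a coarse grid and choose from
them greedily.

Several ingredients are known, and we reprove them for completeness. Both
lemmas of Section 2 are standard. Section 4 adapts the argument of Frankl
\cite{Fr13}. The closest earlier work is that of Kupavskii \cite{Kup}, who
brought Frankl's argument to the rainbow setting: he derives a shadow
inequality from a missing arithmetic progression, sorts the families
accordingly, and chooses greedily from their links inside a random matching.
What we add is the use of explicit edges in place of a near-extremal case, the
use of a grid in place of concentration, and the way the two kinds of families
share each initial segment, which gives the constant $2$.

\section{Notation and reduction}

Theorem~\ref{main} is trivial for $k=1$. From now on $k\ge2$ is fixed, $n>2kt$,
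and $n$ is sufficiently large. All $o(\cdot)$ terms refer to $n\to\infty$ and
are uniform in $t$. Put
\[
V=[t+1,n],\qquad N=n-t,\qquad m=\binom N{k-1},\qquad w=\lceil n^{1-1/k}\rceil .
\]

For sets $A=\{a_1<\cdots<a_l\}$ and $B=\{b_1<\cdots<b_l\}$ of positive
integers, write $A\le B$ if $a_i\le b_i$ for every $i$. A $k$-graph $F$ is
\emph{shifted} if $A\le B\in F$ implies $A\in F$. The first lemma can be found
in \cite{AH,Fr87,HLS}.

\begin{lemma}\label{shift}
If $F_1,\ldots,F_t\subseteq\binom{[n]}k$ have no rainbow matching, then there
are shifted $k$-graphs on $[n]$ of the same sizes with no rainbow matching.
\end{lemma}

\pf Given $x<y$, do the following in every $F_j$: in each edge that contains
$y$ but not $x$, replace $y$ by $x$, unless the resulting set is already in
$F_j$. This preserves sizes. Suppose it creates a rainbow matching
$e_1,\ldots,e_t$, say with $e_1\notin F_1$. Then $x\in e_1$, $y\notin e_1$, and
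$e_1-x+y\in F_1$. Every other $e_j$ avoids $x$, so it is an edge of $F_j$ that
was not moved; if it contains $y$, then $e_j-y+x\in F_j$. Interchanging $x$ and
$y$ thus gives a rainbow matching for the original families, a contradiction.

Repeat such steps until none changes any family. This must happen, as each
change lowers the total of all vertex labels over all edges. Now if
$A\le B\in F_j$, we may replace $b_1$ by $a_1$, then $b_2$ by $a_2$, and so on,
without leaving $F_j$. \qed

\medskip

We call $F\subseteq\binom{[n]}k$ \emph{large} if it is shifted and has fewer
than $\binom{N+1}k$ non-edges. By Lemma~\ref{shift}, it is enough to prove
Theorem~\ref{main} for large $k$-graphs. For $j\in[t]$, define the \emph{link}
\[
F(j)=\left\{B\in\binom V{k-1}:\ \{j\}\cup B\in F\right\}.
\]
If $F$ is shifted, then $F(1)\supseteq\cdots\supseteq F(t)$. The second lemma
is a form of a well-known criterion for shifted families; see \cite{Fr87,Kup},
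and \cite[Lemma 2.1]{Ling} for the same sorting proof.

\begin{lemma}\label{prefix}
Let $F_1,\ldots,F_t$ be shifted, and let $B_j\in F_j(j)$ for $j\in[t]$. If
\begin{equation}\label{load}
\sum_{j=1}^t\big|B_j\cap[t+1,t+y]\big|\le y\qquad\text{for all }y\in[N],
\end{equation}
then $F_1,\ldots,F_t$ have a rainbow matching.
\end{lemma}

\pf List the pairs $(v,j)$ with $v\in B_j$ in nondecreasing order of $v$. If
$(v,j)$ is the $i$th pair, then (\ref{load}) with $y=v-t$ gives $t+i\le v$;
replace $v$ by $t+i$ in $B_j$. Doing this for all pairs at once gives pairwise
disjoint sets $B_j'\subseteq V$ with $B_j'\le B_j$. The edges
$\{j\}\cup B_j'\in F_j$ form a rainbow matching. \qed

\section{Forced edges}

Some edges lie in every large $k$-graph, simply because too many sets lie above
them. (For $k=2$ this idea goes back to Akiyama and Frankl \cite{AF}.) For
integers $u\ge0$, consider the pairwise disjoint $(k-1)$-sets
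\[
T_u=[\,t+2k^2u+1,\ t+2k^2u+k-1\,].
\]

\begin{lemma}\label{forced}
If $F$ is large and $0\le u<\min\{t,kw\}$, then $T_u\in F(t-u)$.
\end{lemma}

\pf As $u=o(n)$ and $N>n/2$, we have $T_u\subseteq V$. Suppose that
$\{t-u\}\cup T_u\notin F$, and let $I=[t-u,t+2k^2u]$. Every $k$-set
$e\subseteq[t-u,n]$ with $|e\cap I|\le1$ satisfies $\{t-u\}\cup T_u\le e$, and
so is a non-edge. Since $\binom{|I|}2\le(|I|-1)^2\le9k^4u^2$, the number of
non-edges is at least
\[
\binom{N+1+u}k-9k^4u^2n^{k-2}\ \ge\ \binom{N+1}k+u\left(m-9k^4un^{k-2}\right).
\]
The last term is nonnegative, because $m\ge(n/2k)^{k-1}$ and $u=o(n)$. Hence
$F$ is not large, a contradiction. \qed

\section{Shadow lemma}

We distinguish two kinds of large $k$-graphs $F$, according to whether $F(t)$
contains
\[
R=\{3t,4t,\ldots,(k+1)t\}\in\binom V{k-1}.
\]
If it does, then so does every link of $F$. If it does not, then Frankl's
argument \cite{Fr13} bounds the links from below. The double counting in the
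proof is the restricted shadow method of \cite{Fr91,FK22}.

\begin{lemma}\label{links}
If $F$ is large and $R\notin F(t)$, then $|F(j)|\ge\frac{t-j}{2t}\,m$ for all
$j\in[t]$.
\end{lemma}

\pf Let $H=F\cap\binom Vk$. We first show that
\begin{equation}\label{shadow}
|H|\le(t-1)|F(t)|.
\end{equation}
Let $e=\{a_1<\cdots<a_k\}\in H$. Since $\{t\}\cup R\not\le e$, some index $i$
satisfies $a_i<(i+1)t$. Take the largest such $i$, and let $e$ send weight
$1/i$ to each of $e-a_1,\ldots,e-a_i$. These sets lie in $F(t)$, as $F$ is
shifted.

Suppose that $B=\{b_1<\cdots<b_{k-1}\}$ receives weight $1/i$ from $e$, and put
$b_0=t$. Then $b_{i-1}<(i+1)t$, while $b_h=a_{h+1}\ge(h+2)t$ for $h\ge i$. So
$i-1$ is the largest $h$ with $b_h<(h+2)t$, and thus $B$ determines $i$.
Moreover, the vertex of $e\setminus B$ lies in $[t+1,(i+1)t-1]\setminus B$, a
set of size $(it-1)-(i-1)=i(t-1)$. Therefore $B$ receives total weight at most
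$t-1$, and (\ref{shadow}) follows.

Now count the non-edges inside $V$ and those of the form $\{i\}\cup B$ with
$j\le i\le t$ and $B\subseteq V$. By (\ref{shadow}) and the nesting of the
links,
\[
\binom Nk-(t-1)|F(j)|+(t-j+1)\big(m-|F(j)|\big)<\binom{N+1}k=\binom Nk+m.
\]
This rearranges to $(t-j)m<(2t-j)|F(j)|$. \qed

\section{Rounding to a grid}

Let $q=\lfloor N/w\rfloor$, and put
\[
P=\{t+w,t+2w,\ldots,t+qw\},\qquad \Delta=\binom{q-1}{k-2},\qquad
\rho=\frac{2k-2}{2k-1}.
\]
Each point of the grid $P$ lies in exactly $\Delta$ members of
$\binom P{k-1}$. Since $q\to\infty$ and $q\le n^{1/k}$, we have
$1\le\Delta\le n^{1-2/k}=o(w)$.

\begin{lemma}\label{grid}
If $F$ is large, $R\notin F(t)$, and $1\le j\le t-kw$, then
\[
\left|F(j)\cap\binom P{k-1}\right|\ge(t-kw-j+1)\,\frac{\Delta}{\rho w}.
\]
\end{lemma}

\pf Let $d=\binom{N-1}{k-2}$. As $m=Nd/(k-1)$ and $N>(2k-1)t$,
Lemma~\ref{links} gives $|F(j)|\ge(t-j)d/\rho$.

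The \emph{gaps} of a set $\{b_1<\cdots<b_{k-1}\}\subseteq V$ are the $k-1$
numbers $b_h-b_{h-1}$, where $b_0=t$. A given gap takes a given value $g\ge1$
for $\binom{N-g}{k-2}\le d$ sets. So at most $(k-1)wd\le(kw-1)d/\rho$ sets have
a gap smaller than $w$, and at least $(t-kw-j+1)d/\rho$ members of $F(j)$ have
none.

In each of these members, round every vertex down to the nearest point of $P$.
This is possible, and keeps the vertices distinct, because all gaps are at
least $w$. As $F$ is shifted, the result lies in $F(j)\cap\binom P{k-1}$. Each
result arises at most $w^{k-1}$ times. The lemma follows, since
$d\ge\binom{(q-1)w}{k-2}\ge w^{k-2}\Delta$. \qed

\bigskip

\noindent\textbf{Proof of Theorem \ref{main}.}
By Lemma~\ref{shift}, we may take $F_1,\ldots,F_t$ to be large. If $t\le kw$,
then the edges $\{j\}\cup T_{t-j}$ form a rainbow matching by
Lemma~\ref{forced}. So let $t>kw$. Reorder $F_1,\ldots,F_{t-kw}$ so that those
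with $R\notin F_j(t)$ are $F_1,\ldots,F_p$, where possibly $p=0$. Put
\[
a=p+kw\le t,\qquad c=\left\lceil\frac at\cdot\frac{\rho w}{\Delta}\right\rceil .
\]
We choose $B_j\in F_j(j)$ as follows.
\begin{itemize}
\item[(i)] For $t-kw<j\le t$, let $B_j=T_{t-j}$, using Lemma~\ref{forced}.
\item[(ii)] For the $t-a$ indices $j$ with $p<j\le t-kw$, let $B_j=R$.
\item[(iii)] For $j=p,p-1,\ldots,1$ in turn, let $B_j$ be a member of
$F_j(j)\cap\binom P{k-1}$ that occurs fewer than $c$ times among
$B_{j+1},\ldots,B_p$.
\end{itemize}
The choice in (iii) is always possible, since Lemma~\ref{grid} gives
\[
c\left|F_j(j)\cap\binom P{k-1}\right|\ \ge\ \frac at\big(t-(kw+j-1)\big)
\ \ge\ a-(kw+j-1)\ >\ p-j.
\]

It remains to check (\ref{load}). Let $Y=[t+1,t+y]$. If $y<w$, then $Y$ misses
both $P$ and $R$, and (\ref{load}) holds because the sets $T_u$ are pairwise
disjoint. Now let $y\ge w$, and consider the three contributions to the sum in
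(\ref{load}).
\begin{itemize}
\item[(i)] At most $y/(2k^2)+1$ of the sets $T_u$ meet $Y$. They contribute at
most $y/(2k)+k$.
\item[(ii)] If $h=|R\cap Y|$ is positive, then $y\ge(h+1)t$, so
$h\le\frac h{h+1}\cdot\frac yt\le\frac{k-1}k\cdot\frac yt\le\frac{\rho y}t$.
Hence the copies of $R$ contribute at most $\frac{t-a}t\rho y$.
\item[(iii)] There are at most $y/w$ points of $P$ in $Y$, and each lies in
$B_j$ for at most $c\Delta\le\frac at\rho w+\Delta$ indices $j\le p$. These
sets contribute at most $\frac at\rho y+\frac\Delta w y$.
\end{itemize}
Thus the sum in (\ref{load}) is at most
\[
\left(\rho+\frac1{2k}+\frac{k+\Delta}w\right)y
=\left(1-\frac1{2k-1}+\frac1{2k}+o(1)\right)y\le y.
\]
By Lemma~\ref{prefix}, $F_1,\ldots,F_t$ have a rainbow matching. \qed

\end{document}
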